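# SHORT PROOFS OF THE CONNECTEDNESS THEOREMS FOR BANACH FUNCTION ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract** For a point $x$ in the character space of a unital Banach function algebra, let $J_x$ be the ideal of functions which are zero near $x$. Feinstein and Somerset proved that $J_x$ has connected hull, that the points which cannot be separated from $x$ in the hull-kernel topology form a connected set, and that for $y$ off the Shilov boundary the set of $x$ for which $y$ lies in the hull of $J_x$ contains an infinite connected set. We give short, self-contained proofs of these results. The only analytic tools are Gelfand theory and series in one variable.

**Maths Reviews Classification 46J20**

## 1. Introduction

Let $A$ be a unital Banach function algebra, viewed on its character space $\Phi_A$, and let $\Gamma_A$ be its Shilov boundary. The *hull* of an ideal is the set of common zeros of its members, and the hulls are the closed sets of the *hull-kernel topology*. This topology is weaker than the Gelfand topology, and agrees with it exactly when $A$ is regular. Below, topological terms refer to the Gelfand topology unless another is named.

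Feinstein and Somerset [4] attached three sets to a point in order to measure how regularity fails there. Let $J_x$ be the ideal of functions in $A$ which are zero on some neighbourhood of $x$. Write $x\sim y$ if every hull-kernel neighbourhood of $x$ meets every hull-kernel neighbourhood of $y$. The three sets are the hull of $J_x$, the set $\{y:x\sim y\}$, and
$$F_y=\{x\in\Phi_A: f(y)=0\ \text{ for all } f\in J_x\}.$$
They call $x$ an *R-point* if $J_x$ has hull $\{x\}$, and $y$ a *point of continuity* if $F_y=\{y\}$. Their main results are that the first two sets are always connected [4; 3.2], which settled a question of Gorkin and Mortini [6], and that $F_y$ contains an infinite connected set whenever $y\notin\Gamma_A$ [4; 4.5]. These notions were studied further in [3] and [5].

The two original proofs follow different routes. The first analyses hull-kernel limit sets of universal nets, and quotes the Shilov Idempotent Theorem [11], [1], whose classical proof uses several complex variables. Feinstein and Yang [5] remark that this theorem can be avoided for $R(X)$ when the plane set $X$ has empty interior. The second proof enlarges $A$ to a local uniform algebra by transfinite induction. It controls the Shilov boundary along the way by means of strong boundary points and work of Stolzenberg [12], which in turn rests on Rossi's local maximum modulus principle [9].

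Our aim is to prove all three statements from first principles, with one tool: absolutely convergent series in a variable $t$, in which an element of the algebra is substituted for $t$. No nets, local algebras, ordinals or functions of several complex variables are needed. Besides elementary Gelfand theory, we quote two facts.

(a) If a circle misses the spectrum of an element $a$ of a unital Banach algebra, then the integral $\frac1{2\pi i}\oint(z-a)^{-1}dz$ around that circle is an idempotent.

(b) In a compact Hausdorff space, the component of a point is the intersection of the clopen sets containing it [2; 6.1.23].

The paper is arranged as follows. Section 2 introduces the series and uses them to prove Shilov's theorem. Section 3 treats the first two sets by a single compactness argument. Section 4 shows, by truncating one series, that the component of $y$ in $F_y$ always reaches $\Gamma_A$. A reader content to quote Shilov's theorem, as is done in [4], may skip the proof of Theorem 2.2.

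Several ideas are borrowed. Cutting a spectrum into the pieces $|g|\le1$ and $|g|\ge1$, and gluing by splitting a Laurent series, is the method of Tate's acyclicity theorem [13]. Idempotents are constructed from such coverings by Kedlaya and Liu [7] for non-archimedean Banach rings, and by Scholze [10; Theorem 2.18] for general Banach rings. Section 2 is a version of that method for complex algebras, with the gluing reduced to one norm estimate. The use of an idempotent on a hull in Section 3, and of a product of functions on a topological boundary in Section 4, come from [4; 3.1, 4.1]. Lemma 4.1 is a form of Rossi's principle, of which Rosay [8] has given a short proof based on plurisubharmonic functions. I have not seen the derivation by truncation elsewhere.

## 2. Laurent series and idempotents

This section describes three algebras of series and applies them to the construction of idempotents. Here $B$ is any commutative, unital, complex Banach algebra. It need not be semisimple, and we allow $B=\{0\}$, with $\Phi_B$ empty. We write $b(x)$ for the value of a character $x$ at $b\in B$.

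Let $W$ be the commutative Banach algebra of formal series
$$w=\sum_{k\in\mathbb Z}w_kt^k,\qquad w_k\in B,\qquad \|w\|=\sum_k\|w_k\|<\infty .$$
Let $W_+$ and $W_-$ be the closed subalgebras of series involving only powers $k\ge0$ and only powers $k\le 0$, respectively. Fix $g\in B$. Let $I$, $I_+$ and $I_-$ be the closures of the ideals
$$(t-g)W,\qquad (t-g)W_+,\qquad (1-gt^{-1})W_- .$$
Note that $I_+$ and $I_-$ are contained in $I$. Put
$$X_+=\{x\in\Phi_B:|g(x)|\le1\},\qquad X_-=\{x\in\Phi_B:|g(x)|\ge1\},$$
and write $w[x]=\sum_k w_k(x)g(x)^k$ for the result of substituting $g$ for $t$ and evaluating at $x$.

**Lemma 2.1** *The character spaces of $W_+/I_+$, $W_-/I_-$ and $W/I$ are $X_+$, $X_-$ and $X_+\cap X_-$ respectively. In each case the point $x$ acts by $w\mapsto w[x]$, and $|w[x]|\le\|w\|$.*

**Proof.** For $x$ in the stated set, the series $w[x]$ is dominated by $\sum\|w_k\|$, and defines a character which annihilates the ideal. Conversely, let $\psi$ be a character annihilating the ideal, and let $x$ be its restriction to $B$. Then $\psi(t)=g(x)$ in the case of $W_+$ or $W$, and $g(x)\psi(t^{-1})=1$ in the case of $W_-$ or $W$. Since $t$ and $t^{-1}$ have bounded powers, their images have modulus at most $1$. So $x$ lies in the stated set, and $\psi(w)=w[x]$ by continuity. Thus $\psi\mapsto x$ is a continuous bijection of compact Hausdorff spaces, and so a homeomorphism. Q.E.D.

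**Theorem 2.2** (Shilov) *If $K$ is a clopen subset of $\Phi_B$, then its characteristic function $\chi_K$ is the Gelfand transform of an idempotent of $B$.*

**Proof.** For $x\in K$ and $y\notin K$, some element of $B$ is $0$ at $x$ and $2$ at $y$. Since $K\times(\Phi_B\setminus K)$ is compact, there are $g_1,\dots,g_m\in B$ with the following property:
$$\text{for all } x\in K \text{ and } y\notin K \text{ there is an } i \text{ with } |g_i(x)|<1<|g_i(y)|.\tag{$*$}$$
We use induction on $m$, for all pairs $B,K$ at once. If $m=0$ then $K$ is empty or equal to $\Phi_B$, and the idempotent is $0$ or $1$.

Let $m\geq1$, and take $g=g_m$ in Lemma 2.1. The inequalities $|g(x)|<1<|g(y)|$ cannot hold with $x,y$ both in $X_+$ or both in $X_-$. Hence the images of $g_1,\dots,g_{m-1}$ in $W_\pm/I_\pm$ satisfy $(*)$ for $K\cap X_\pm$. By induction there are $p\in W_+$ and $q\in W_-$, idempotent modulo $I_+$ and $I_-$ respectively, such that
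$$p[x]=\chi_K(x)\quad(x\in X_+),\qquad q[x]=\chi_K(x)\quad(x\in X_-).\tag{1}$$
Let $d$ be the image of $p-q$ in $W/I$. As a difference of commuting idempotents, it satisfies $d(1-d^2)=0$. Its Gelfand transform is zero by (1), so $1-d^2$ is invertible and $d=0$. Therefore there is a $w\in W$ with
$$\|p-q-(t-g)w\|<\tfrac12 .$$

Write $w=u+v$, where $u$ contains the terms with $k\ge0$ and $v$ those with $k<0$. Then $(t-g)u\in I_+$, and $(t-g)v=(1-gt^{-1})\,tv\in I_-$. Hence
$$P=p-(t-g)u\in W_+,\qquad Q=q+(t-g)v\in W_-$$
still satisfy (1), and $\|P-Q\|<\frac12$. Let $a\in B$ be the constant term of $P$. Then $P-a$ involves only powers $k>0$, and $Q-a$ only powers $k\le0$, so
$$\|P-a\|+\|Q-a\|=\|P-Q\|<\tfrac12 .$$
Evaluating $P-a$ on $X_+$ and $Q-a$ on $X_-$ gives $|\chi_K(x)-a(x)|<\frac12$ for every $x\in\Phi_B$. So the circle $|z-1|=\frac12$ misses the spectrum of $a$, and encloses $a(x)$ precisely when $x\in K$. The idempotent given by (a) for this circle has Gelfand transform $\chi_K$. Q.E.D.

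## 3. Non-R-points and non-separated points

We now prove the first main result, [4; Theorem 3.2]. Its two parts are the same assertion for two different topologies, so they can be proved together.

**Theorem 3.1** *Let $A$ be a unital Banach function algebra and let $x\in\Phi_A$. Then*

*(i) the hull of $J_x$ is connected;*

*(ii) the set $\{y\in\Phi_A:x\sim y\}$ is connected.*

**Proof.** Let $\tau$ be the Gelfand topology in case (i), and the hull-kernel topology in case (ii). Let $J$ be the ideal of functions in $A$ which vanish on a $\tau$-neighbourhood of $x$, and let $E$ be its hull. Then $E$ is the set in question. For (i) this is the definition. For (ii), the sets $\{f\ne0\}$, $f\in A$, form a base for the hull-kernel topology. So $x\not\sim y$ exactly when some $f$ with $f(y)\neq0$ vanishes on a hull-kernel neighbourhood of $x$, that is, when $y\notin E$.

Suppose that $E$ is the union of disjoint closed sets $E_0$ and $E_1$, with $x\in E_0$. Choose disjoint open sets $U_0\supseteq E_0$ and $U_1\supseteq E_1$. By compactness of $\Phi_A\setminus(U_0\cup U_1)$, there are finitely many members of $J$ whose common zero set $H$ lies in $U_0\cup U_1$. This set $H$ contains $E$ and is a $\tau$-neighbourhood of $x$. It is also the character space of the quotient of $A$ by the closed ideal which those functions generate.

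Theorem 2.2, applied to this quotient, gives $e\in A$ with $e=0$ on $H\cap U_0$ and $e=1$ on $H\cap U_1$. Then $e$ vanishes on $H\cap\{e\neq1\}$, which is a $\tau$-neighbourhood of $x$. Hence $e\in J$, so $e=0$ on $E$. As $e=1$ on $E_1$, the set $E_1$ is empty. Q.E.D.

## 4. Points of discontinuity off the Shilov boundary

In this last section we prove the second main result, [4; Theorem 4.5], in a slightly more precise form. All that we use about $\Gamma_A$ is that it is closed, and that $|f|$ attains its maximum on it for each $f\in A$. We write $\partial V$ for the topological boundary of a set $V\subseteq\Phi_A$.

**Lemma 4.1** *Let $A$ be a unital Banach function algebra, and let $V$ be an open subset of $\Phi_A$ disjoint from $\Gamma_A$. If $g\in A$ and $|g|<1$ on $\partial V$, then $|g|\le1$ on $V$.*

**Proof.** The set $X_-=\{|g|\ge1\}$ misses $\partial V$, so $V\cap X_-$ is clopen in $X_-$. By Lemma 2.1 and Theorem 2.2, applied to $W_-/I_-$, there are $e_0,e_1,\dots\in A$ with $M=\sum\|e_k\|<\infty$ and
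$$\sum_{k\ge0}e_k(x)g(x)^{-k}=\chi_V(x)\qquad(x\in X_-).\tag{2}$$
Put
$$b_n=\sum_{k=0}^ne_kg^{n-k}\in A,$$
and let $x\in\Gamma_A$. If $|g(x)|\le1$, then clearly $|b_n(x)|\le M$. If $|g(x)|>1$, then the sum in (2) is zero, so
$$|b_n(x)|=\Big|\sum_{k>n}e_k(x)g(x)^{n-k}\Big|\le M .$$
Thus $|b_n|\le M$ on $\Gamma_A$, and hence on $\Phi_A$, for every $n$. But for $y\in V\cap X_-$, equation (2) says that $b_n(y)/g(y)^n\to1$. So $|g(y)|>1$ is impossible. Q.E.D.

**Theorem 4.2** *Let $A$ be a unital Banach function algebra and let $y\in\Phi_A$. Then the component of $y$ in $F_y$ meets $\Gamma_A$. In particular, if $y\notin\Gamma_A$ then $F_y$ contains an infinite connected set.*

**Proof.** The set $F_y$ contains $y$. It is closed, since its complement is the union of the interiors of the zero sets of those $f\in A$ with $f(y)=1$.

Suppose that the component of $y$ misses $\Gamma_A$. By (b) and compactness, $y$ lies in a relatively clopen subset $D$ of $F_y$ which misses $\Gamma_A$. Choose an open set $V\supseteq D$ whose closure misses the closed set $(F_y\setminus D)\cup\Gamma_A$. Then $\partial V$ is disjoint from $F_y$. So each point of $\partial V$ has a neighbourhood on which some $f\in A$ with $f(y)=1$ vanishes. Finitely many of these neighbourhoods cover $\partial V$. Let $g$ be twice the product of the corresponding functions (so $g=2$ if $\partial V$ is empty). Then $g=0$ on $\partial V$ and $g(y)=2$, contrary to Lemma 4.1.

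Finally, if $y\notin\Gamma_A$ then the component of $y$ has at least two points. Being connected and Hausdorff, it is infinite. Q.E.D.
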